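\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\Mb{\overline{\mathcal M}}
\def\Mc{\overline{\mathcal M}_{g,n}[{\bf p}]}
\def\JS{\mathscr J}
\def\D{\mathcal D}
\def\Taut{\mathcal T}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Aut{\operatorname{Aut}}
\def\tr{\operatorname{tr}}
\def\ch{\operatorname{ch}}
\def\dd{{\rm d}}
\def\e{\epsilon}
\def\G{\Gamma}
\def\g{\gamma}
\def\Proof{\noindent{\it Proof.} }
\def\QED{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

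\begin{center}
{\Large\bf Hodge and Prym classes of all degrees and Witten--Kontsevich cycles\\[3pt] in the combinatorial model of $\Mb_{g,n}$}

\bigskip
{\bf Abstract}
\end{center}

We express the Chern characters and the Chern classes of the Hodge and Prym bundles, in every degree, by explicit cycles of the compactified Jenkins--Strebel model of the moduli space of curves. In degree one we recover the two relations of Bertola and Korotkin.

The relations follow from one formula, which converts tautological classes into cycles of odd-valent stable ribbon graphs and back, with all boundary terms. The conversion is given by the operator of Di Francesco, Itzykson and Zuber. This proves the conjecture of Arbarello and Cornalba on Kontsevich's compactification, whose restriction to smooth curves was proved by Igusa and Mondello. We also give a cellular cycle dual to each $\psi$-class, and we describe the image of the whole tautological ring in the combinatorial model.

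\tableofcontents

\section{Introduction}

Jenkins--Strebel (JS) differentials with fixed perimeters ${\bf p}\in\R_{>0}^n$ identify $\mathcal M_{g,n}$ with a complex of metric ribbon graphs. This description underlies Kontsevich's proof \cite{K} of Witten's conjecture. The complex has a compactification $\Mc$, which is the image of a continuous map
$$\JS:\Mb_{g,n}\to\Mc$$
forgetting the moduli of the components without marked points \cite{K,L,Z}. The target is singular, so we compare classes in homology. For a cohomology class $x$ on $\Mb_{g,n}$ and a cycle $W$ in $\Mc$, the relation $x=W$ will mean
\begin{equation}\label{conv}
\JS_*\big(x\cap[\Mb_{g,n}]\big)=[W]\quad\text{in } H_*(\Mc,\Q).
\end{equation}
We assume throughout that $n\ge1$ and $2g-2+n>0$.

Let $\Lambda_H$ be the Hodge bundle and $\Lambda_P$ the Prym bundle of the canonical double cover. Following \cite{BK} we identify $\Lambda_P$ with the bundle of quadratic differentials having at most simple poles at the marked points. Using tau functions, Bertola and Korotkin \cite{BK} proved that
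\begin{equation}\label{BKrel}
c_1(\Lambda_H)+\frac1{12}\sum\psi_i=\frac{W_5+13\,W_{1,1}}{144},\qquad
c_1(\Lambda_P)+\frac1{12}\sum\psi_i=\frac{13\,W_5+25\,W_{1,1}}{144}.
\end{equation}
Here $W_5$ is Witten's cycle of graphs with a five-valent vertex and $W_{1,1}$ is Kontsevich's boundary. Among the problems listed in \cite{BK} are the expression of the higher $\lambda$-classes by cycles, and the description of a cycle dual to $\psi_i$.

An extension of \eqref{BKrel} to higher degree requires control of the higher cycles at the boundary. Let $W_{m_*}$ be the cycle of graphs with $m_a$ vertices of valence $2a+1$ for each $a\ge2$, the other vertices being trivalent. Refining a conjecture of Witten and Kontsevich, Arbarello and Cornalba \cite[Sec.~2]{AC} conjectured that, in the sense of \eqref{conv},
\begin{equation}\label{ACconj}
W_{m_*}=\prod_{a\ge2}\frac{\big(2^a(2a-1)!!\,\kappa_{a-1}\big)^{m_a}}{m_a!}+(\text{$\kappa$-monomials with fewer factors})+\beta_{m_*}.
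\end{equation}
The term $\beta_{m_*}$ should be a combination of push-forwards, from boundary strata, of monomials in $\kappa$-classes and in $\psi$-classes at the nodes. They proposed that all coefficients are governed by a matrix model identity of Di Francesco, Itzykson and Zuber \cite{DFIZ}. They proved $W_5=12\kappa_1-\delta$ for $n>1$, following Penner's work \cite{Pen}, and tested further cases against products of $\psi$-classes; see also \cite{Bini}.

Igusa \cite{I1,I2} and Mondello \cite{M} proved \eqref{ACconj} modulo the boundary, and recursions for the $\kappa$-polynomials were obtained in \cite{M,IK}. Mondello also found the boundary term of $W_5$ for all $n\ge 1$. We know of no earlier proof of \eqref{ACconj} with its boundary terms in general.

\subsection{Summary of results}

\paragraph{Cycles.} A singular point of a stable ribbon graph consists of $h\ge1$ vertices and a genus defect $\g\ge0$. If the valences are $2a_1+1,\dots,2a_h+1$, we call
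\begin{equation}\label{deg}
\deg(\g;a)=3\g-3+\sum_{i=1}^h(a_i+2)
\end{equation}
its degree. Let $W^{(\g)}_{2a_1+1,\dots,2a_h+1}$ be the chain of graphs with one such point and all other vertices trivalent. Its real codimension is $2\deg(\g;a)$, and we omit the superscript if $\g=0$. For $k\ge1$ define a linear map $W_k[\,\cdot\,]$ on polynomials in variables $w_0,w_1,\dots$ by $W_k[1]=0$ and
$$W_k[w_{a_1}\cdots w_{a_h}]=|\Aut(a)|\;W^{(\g)}_{2a_1+1,\dots,2a_h+1},\qquad \deg(\g;a)=k .$$
Here $\Aut(a)$ is the group of permutations preserving $(a_1,\dots,a_h)$. In the monomials that occur, $\g$ is a non-negative integer.

\paragraph{The operator $\D$.} Put
$$\tau(z)=\sum_{d\ge0}\frac{(2d-1)!!\,\tau_d}{z^{2d+1}},\qquad w(z)=\sum_{a\ge0}\frac{w_a}{2^a z^{2a+1}} .$$
There is a unique linear isomorphism $\D:\Q[\tau_0,\tau_1,\dots]\to\Q[w_0,w_1,\dots]$ such that, for positive diagonal matrices $Z$ of any size,
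\begin{equation}\label{Dmatrix}
\D\, e^{\tr\tau(Z)}=\Big\langle\exp\Big(\tfrac16\tr Y^3+\tr w\big(Z-\tfrac12Y\big)\Big)\Big\rangle_Z .
\end{equation}
The bracket is the formal average over Hermitian $Y$ for the normalized Gaussian measure $e^{-\frac12\tr ZY^2}\dd Y$. Up to rescaling, $\D$ is the correspondence of \cite{DFIZ}. Proposition \ref{eigen} gives both $\D$ and $\D^{-1}$ by one-dimensional Gaussian integrals.

\paragraph{Hodge and Prym classes.} Let $b_k=B_{k+1}/(k+1)!$, where $B_j$ are the Bernoulli numbers, and let
$$R_k=\tau_{k+1}+\frac12\sum_{j=0}^{k-1}(-1)^j\tau_j\tau_{k-1-j}.$$

\medskip\noindent{\bf Theorem} [Thm.~\ref{thmch}] {\it For every $k\ge1$,
\begin{align}
\ch_k\Lambda_H+b_k\sum_i\psi_i^k&=b_k\,W_k[\D R_k],\label{chH}\\
\ch_k\Lambda_P+b_k\sum_i\psi_i^k&=b_k\,W_k[\D R_k]+\frac1{k!}\,W_k[\D\tau_{k+1}].\label{chP}
\end{align}}

For $k=1$ these are the relations \eqref{BKrel}. The next ones are
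\begin{align}
\ch_2\Lambda_P&=\frac{W_7+3W_{1,3}+2W^{(1)}_1}{240},\label{ex2}\\
\ch_3\Lambda_H-\frac1{720}\sum\psi_i^3&=-\frac{W_9+145W_{1,5}-411W_{3,3}+428W_{1,1,1}-228W^{(1)}_3}{1209600},\label{ex3}\\
\ch_3\Lambda_P-\frac1{720}\sum\psi_i^3&=\frac{17W_9+65W_{1,5}+213W_{3,3}+76W_{1,1,1}+324W^{(1)}_3}{172800}.\label{ex3P}
\end{align}

\paragraph{Tautological and combinatorial classes.} A \emph{potential} is a series that assigns a weight to every type $(\g;a)$ of positive degree. A potential $S$ in the variables $w_a$ defines a chain $W(S)$, in which a graph is weighted by the product of the weights of its singular points. A potential $T$ in the variables $\tau_d$ defines a tautological class $\Taut(T)$ by a similar sum over dual graphs (Section \ref{secpot}).

\medskip\noindent{\bf Theorem} [Thm.~\ref{master}, Cor.~\ref{corAC}] {\it Up to terms independent of the variables, the formulas $S=\log\D e^T$ and $T=\log\D^{-1}e^S$ are mutually inverse bijections between potentials. For corresponding potentials,
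$$\Taut(T)=W(S).$$
In particular the conjecture \eqref{ACconj} holds for all $g$, $n$ and $m_*$.}

\paragraph{The $\psi$-classes.} In Section \ref{secpsi} we define an operator $\Psi_i$ on cellular chains. It contracts two edges of the $i$th face, with an elementary rational coefficient.

\medskip\noindent{\bf Theorem} [Thms.~\ref{thmpsi}, \ref{thmring}, \ref{thmtotal}] {\it The operator $\Psi_i$ induces the cap product with $\psi_i$. The image of the tautological ring in $H_*(\Mc,\Q)$ is spanned by the cycles of odd-valent stable graphs and their images under products of the $\Psi_i$. Every Chern class of $\Lambda_H$ and $\Lambda_P$ is represented by an explicit cycle of this kind.}

\medskip
The method of contracting auxiliary faces is due to Mondello \cite{M}. Related expansions of Feynman diagrams around a distinguished face appear in \cite{W,FM}. The new step is the evaluation of the contribution of a contracted subsurface of arbitrary topology (Lemmas \ref{volume} and \ref{rotation}, Proposition \ref{limit}). For $\Lambda_H$ and $\Lambda_P$ we then use Mumford's Riemann--Roch formula; unlike \cite{BK}, we do not construct sections of bundles.

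\paragraph{Organization of the paper.} Section \ref{secmodel} recalls the combinatorial model and defines the two families of classes. In Section \ref{seccontr} we compute the limit of Kontsevich's forms when a set of faces shrinks. Section \ref{secD} assembles the coefficients of this limit into the operator $\D$. In Section \ref{secmain} we prove the theorems above.

\section{Combinatorial model and its cycles}\label{secmodel}

\subsection{Stable ribbon graphs and Kontsevich's form}

Let $P=\{1,\dots,n\}$. A \emph{stable ribbon graph} of type $(g,n)$ is a possibly disconnected ribbon graph with faces labelled by $P$. Its vertices are grouped into \emph{clusters}, and each cluster has a genus defect $\g\ge0$. A cluster stands for a connected curve of arithmetic genus $\g$ attached at its vertices (a point, if that curve is unstable). The resulting curve must be connected of genus $g$. A cluster with one vertex and $\g=0$ is \emph{simple}, and its valence must be at least $3$.

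For a face $f$ with cyclically ordered sides of lengths $\ell_1,\dots,\ell_m$ and perimeter $p_f$, set
$$\eta_f=\sum_{j<k}\dd\ell_j\wedge\dd\ell_k,\qquad \omega_f=\sum_{j<k}\dd(\ell_j/p_f)\wedge\dd(\ell_k/p_f),\qquad \Omega=\sum_f\eta_f .$$
For fixed perimeters $\eta_f=p_f^2\omega_f$, and these forms do not depend on the choice of the first side. We use three known facts.

\begin{enumerate}
\item[(F1)] (\cite{K,L}; see also \cite[Secs.~1, 2]{M}.) Let $Q$ be a finite set of additional labels. Metric stable ribbon graphs with perimeters $({\bf p},\e)\in\R_{>0}^P\times\R_{\ge0}^Q$ form a finite complex of polyhedral cones modulo automorphisms. If $\e_q=0$, the label $q$ is carried by a cluster, and a labelled simple cluster may have any valence. Faces of cones are obtained by contracting edges, a connected contracted subgraph becoming one cluster. JS differentials define a continuous surjection $\JS$ from $\Mb_{g,P\sqcup Q}\times\R_{>0}^P\times\R_{\ge0}^Q$ to this complex. It remembers the components containing a point of positive perimeter, and only the genus and the labels of each connected piece of the rest.

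\item[(F2)] (\cite{K,Z}.) Piecewise smooth forms compute the real cohomology of these complexes and satisfy Stokes' formula. Where $p_f>0$, the polygon of $f$ is the circle bundle of the tangent line at the marked point, and $\omega_f$ is the curvature of a connection on it. We fix the direction of the cyclic order so that $\omega_f$ represents $\psi_f$.

\item[(F3)] (\cite[Sec.~3 and App.~C]{K}.) Suppose a ribbon graph has $V$ vertices, all of odd valence, $E$ edges and $F$ faces. Then, with $2r=E-F$,
\begin{equation}\label{Kconst}
\frac{(\Omega/2)^r}{r!}\wedge\prod_f\dd p_f=\pm\,2^{V/2}\prod_e\dd\ell_e .
\end{equation}
We orient the cell by $\Omega^r$. The trivalent cells, with weights $1/|\Aut|$, represent the push-forward of the fundamental class. In particular, two trivalent graphs related by a Whitehead move define opposite orientations of $\R^E$ under the natural bijection of their edges.
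\end{enumerate}

By (F1) the quotient $\Mc$ of $\Mb_{g,n}$ does not depend on ${\bf p}$. We therefore take ${\bf p}$ \emph{generic}, meaning that no non-empty sum $\sum\pm p_i$ vanishes. If the perimeter map $\R^E\to\R^P$ of a graph is not onto, some component of the graph has a bipartite dual, and the image lies in a hyperplane $\sum\pm p_i=0$. Hence every graph $\G$ occurring in $\Mc$ has a surjective perimeter map, and its closed cell $\G({\bf p})$ is a simple polytope. We write $[\G]$ for the corresponding oriented chain.

\subsection{Classes defined by a potential}\label{secpot}

Call $\G$ \emph{odd} if all its valences are odd. A cluster of an odd graph has a type $(\g;a)$ and a degree \eqref{deg}. Simple trivalent clusters have degree $0$. All others have positive degree and are called \emph{special}. By Euler's formula the real codimension of $\G({\bf p})$ is twice the sum of the degrees.

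\begin{definition}
A {\rm potential} is a series
$$S=\sum_{\g\ge0}\sum_{h\ge1}\frac1{h!}\sum_{a_1,\dots,a_h\ge0}S_\g(a)\,u^{\deg(\g;a)}\,w_{a_1}\cdots w_{a_h},$$
where the coefficients $S_\g(a)$ are symmetric in $a$, lie in a $\Q$-algebra, and vanish unless $\deg(\g;a)\ge1$. It defines the chain
$$W(S)=\sum_{\G\ {\rm odd}}\frac{[\G]}{|\Aut\G|}\prod_{c\ {\rm special}}S_{\g_c}(a_c).$$
\end{definition}

The coefficient of each $u^k$ is a polynomial, and $\g$ is determined by the monomial and the power of $u$. Chains with such local weights were considered in \cite{Ham}. The chain $W^{(\g)}_{2a_1+1,\dots}$ of the introduction is the sum of $[\G]/|\Aut\G|$ over the odd graphs whose only special cluster has type $(\g;a)$.

\begin{definition}
A {\rm diagram} $\Theta$ is a connected bipartite graph with edge set $Q$ and edge weights $d_q\ge0$. Its vertices are {\rm components} $v$, with genera $g_v$ and sets $P_v$ partitioning $P$, and {\rm junctions} $j$, with genera $\g_j$. The genera and the first Betti number add up to $g$. Every junction has at least one edge and has positive degree $\deg(\g_j;d_j)$, where $d_j$ lists the weights of its edges.

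An edge ending at a univalent junction of genus $0$ is a {\rm leaf}; thus $d_q\ge2$ on leaves. Every component must be stable after its leaves are removed.
\end{definition}

Let $Q_v$ be the set of edges at $v$ and ${\bf M}=\prod_v\Mb_{g_v,P_v\sqcup Q_v}$. Define $\xi_\Theta:{\bf M}\to\Mb_{g,n}$ by three operations: forget the leaves; glue the two points of each bivalent junction of genus $0$; at every other junction attach a fixed stable curve of genus $\g_j$. Put
$$[\Theta]=\xi_{\Theta*}\prod_{q\in Q}\psi_q^{d_q},\qquad \Taut(T)=\sum_\Theta\frac{[\Theta]}{|\Aut\Theta|}\prod_jT_{\g_j}(d_j),$$
where $T$ is a potential in the variables $\tau_d$. The complex degree of $[\Theta]$ is the sum of the degrees of its junctions, so the sum is finite.

Forgetting $m$ leaves with weights $d_q$ produces $\prod\kappa_{d_q-1}$ plus $\kappa$-monomials with fewer factors, and leaves the other $\psi$-classes unchanged \cite[(1.12), (1.13)]{AC}. The class of a point of $\Mb_{\g,h}$ is a multiple of $\kappa_{3\g-3+h}$. Hence $[\Theta]$ is a combination of push-forwards of monomials in $\kappa$-classes and $\psi$-classes at nodes. Conversely, the classes $[\Theta]\prod\psi_i^{k_i}$ span the tautological ring, by its standard additive generators \cite{GP}.

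\section{Contraction of faces}\label{seccontr}

\subsection{Patches}

A \emph{patch} is a compact connected oriented surface divided into polygons, which are labelled by a non-empty set $Q$. Inner vertices are trivalent. Boundary vertices are trivalent or bivalent, and each bivalent vertex carries an outward \emph{leg}. Every boundary circle has at least one leg. A patch is \emph{rooted} if its boundary circles are numbered and one leg is chosen on each.

Suppose the patch has genus $\g$, $h$ boundary circles and $L$ legs. By Euler's formula its number of edges is
\begin{equation}\label{euler}
E=L+3(2\g-2+h+|Q|).
\end{equation}
The patch has type $(\g;a)$ if the $i$th circle has $2a_i+1$ legs. We allow $h=0$. Assign a variable $z_q$ to each face and put
\begin{equation}\label{patchsum}
I_\g(a;z)=\sum_{B}\frac{2^{(V(B)+h)/2}}{|\Aut B|}\prod_{e\ \rm inner}\frac1{z_e+z'_e}\prod_{e\subset\partial B}\frac1{2z_e}.
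\end{equation}
The sum runs over rooted patches of type $(\g;a)$ with faces $Q$, and $z_e,z'_e$ are the variables of the faces adjacent to $e$. For $h\geq1$ a rooted patch has no non-trivial automorphisms.

\begin{proposition}\label{poly}
There are rational numbers $\langle d\,|\,a\rangle_\g$ such that
$$I_\g(a;z)=\sum_{d}\langle d\,|\,a\rangle_\g\prod_{q\in Q}\frac{(2d_q-1)!!}{z_q^{2d_q+1}} .$$
They vanish unless
\begin{equation}\label{dimc}
\sum_{q\in Q}(d_q-1)=\deg(\g;a).
\end{equation}
\end{proposition}

For $h=0$ this is Kontsevich's main identity \cite{K}, and $\langle d\,|\,\emptyset\rangle_\g=\int_{\Mb_{\g,Q}}\prod\psi_q^{d_q}$. For $h\ge1$ we prove it together with Proposition \ref{limit}.

\subsection{Kontsevich's form on a patch}

Fix a product ${\bf M}=\prod_v\Mb_{g_v,P_v\sqcup Q_v}$ in which every $P_v$ is non-empty, and put $Q=\bigsqcup Q_v$. Let $K(\e)$ be the product of the combinatorial models with perimeters $({\bf p},\e)$.

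Let $G$ be a trivalent graph of this product. Call an edge \emph{small} if it borders a face in $Q$. Contracting the small edges gives a graph $\G$ with zero $Q$-perimeters. We consider only those $G$ for which $\G({\bf p})\neq\emptyset$, since the other cells are absent from $K(\e)$ for small $\e$.

The closed $Q$-faces of $G$ form a disjoint union of patches. Each patch becomes a labelled cluster of $\G$, and each boundary circle becomes a vertex whose valence is its number of legs. The unlabelled clusters are simple and trivalent. Fix one half-edge at each labelled vertex of $\G$. Then a graph $G$, together with an identification of its contraction with $\G$, amounts to a rooted patch for each labelled cluster.

Let ${\sf T}_G$ and ${\sf T}_\G$ be the spaces of variations of edge lengths that preserve all perimeters. Let $U$ be the space of variations of the small edges that preserve the $Q$-perimeters. Since the perimeter map of $\G$ is onto, the sequence
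\begin{equation}\label{seq}
0\to{\sf T}_\G\to{\sf T}_G\to U\to0
\end{equation}
is exact. So an orientation of $\G$, together with that of $G$, orients $U$. The form $\Omega_Q=\sum_{q\in Q}\eta_q$ is a form on $U$.

\begin{lemma}\label{volume}
Let $\G$ be odd and $\dim U=2D$. Suppose the patches have in total $V_0$ vertices, $h$ boundary circles and $E_\partial$ boundary edges. Then $(\Omega_Q/2)^D/D!$ is positive on $U$ and equals the measure
$$2^{(V_0+h)/2-E_\partial}\;\prod_{e\ \rm small}\dd\ell_e\Big/\prod_{q\in Q}\dd p_q .$$
\end{lemma}

\Proof If $s'$ follows $s$ along a face $f$, the contraction of $\eta_f$ with $\partial_s-\partial_{s'}$ is $\dd\ell_s+\dd\ell_{s'}$ modulo $\dd p_f$. Let $e$ be an edge of $G$. The two faces $f_+$, $f_-$ along $e$ contain consecutive sides $(e_1,e,e_2)$ and $(e_3,e,e_4)$. The two faces $f'$, $f''$ at its ends contain $(e_4,e_1)$ and $(e_2,e_3)$. Coincidences among these edges and faces are allowed. The vector
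$${\sf v}_e=\tfrac14(\partial_{e_1}-\partial_{e_2}+\partial_{e_3}-\partial_{e_4})$$
lies in ${\sf T}_G$. For any function $\chi$ on faces, the contraction of $\sum\chi(f)\eta_f$ with ${\sf v}_e$ equals, on ${\sf T}_G$,
\begin{equation}\label{contr}
\frac{\chi_++\chi_-}2\dd\ell_e+\frac{\chi_+-\chi'}4\dd\ell_{e_1}+\frac{\chi_+-\chi''}4\dd\ell_{e_2}+\frac{\chi_--\chi''}4\dd\ell_{e_3}+\frac{\chi_--\chi'}4\dd\ell_{e_4}.
\end{equation}

For $\chi=1$ this gives $\Omega({\sf v}_e,\cdot)=\dd\ell_e$, an identity from \cite[App.~C]{K} which is also used in \cite{BK}. Hence $\dd\ell_e\mapsto{\sf v}_e$, for $e$ small, identifies $U^*$ with the $\Omega$-orthogonal complement ${\sf T}_\G^\perp$. The restriction of $\Omega$ to ${\sf T}_\G$ is Kontsevich's form of $\G$, which is non-degenerate. Thus ${\sf T}_G={\sf T}_\G\oplus{\sf T}_\G^\perp$, and ${\sf T}^\perp_\G$ projects isomorphically onto $U$. The graph $G$ has $V_0-h$ more vertices than $\G$. Dividing \eqref{Kconst} for $G$ by \eqref{Kconst} for $\G$, we find that on ${\sf T}_\G^\perp\simeq U$ the form $(\Omega/2)^D/D!$ is positive and equals
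\begin{equation}\label{quot}
2^{(V_0-h)/2}\prod_{e\ \rm small}\dd\ell_e\Big/\prod_q\dd p_q .
\end{equation}

Now let $\chi$ be the indicator function of $Q$. In \eqref{contr}, the coefficient of $\dd\ell_{e_j}$ is non-zero only if $e_j$ is a boundary edge of a patch. So \eqref{contr} defines an operator $M$ on the vector space with basis $\{\dd\ell_e:e\text{ small}\}$.

This operator fixes every $\dd p_q$. To see this, sum \eqref{contr} over the sides $e$ of $f_+=q$. The terms containing $\chi_+$ add up to $\dd p_q$. The terms containing $\chi_-$ for one side cancel those containing $\chi''$ for the preceding side and $\chi'$ for the following side. Therefore $M$ induces an operator $\bar M$ on $U^*\simeq{\sf T}_\G^\perp$ with the same determinant, and $\Omega_Q=\Omega(\bar M\cdot,\cdot)$ on this space.

The span of the boundary edges is invariant under $M$, and $M$ is the identity modulo this span. On the edges of a boundary circle with $m$ edges and $L$ legs, \eqref{contr} gives
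$$M=\tfrac14(2+\varsigma+\varsigma^{-1})=\tfrac14(1+\varsigma)(1+\varsigma)^t .$$
Here $\varsigma$ is the cyclic shift, taken with sign $+$ across a vertex with a leg and with sign $-$ across a vertex without one. The product of the signs is $(-1)^{m-L}$, so $\det(1+\varsigma)=1-(-1)^L=2$. This block is therefore positive definite with determinant $4^{1-m}$.

It follows that $\bar M$ has positive eigenvalues and that $\det\bar M=4^{h-E_\partial}$. The forms $(1-t)\Omega_Q+t\Omega$, $0\le t\le1$, are all non-degenerate on ${\sf T}_\G^\perp$, so their Pfaffians have the same sign. Thus $\Omega_Q^D=2^{h-E_\partial}\Omega^D$ there, and \eqref{quot} gives the claim. \QED

\begin{lemma}\label{rotation}
Fix an orientation of $\G$, which need not be odd. Let $G'$ be obtained from $G$ by regluing a patch along a boundary circle with $L$ legs, after a rotation by one leg. Then the orientations of $U$ induced by $G$ and $G'$ differ by $(-1)^{L-1}$.
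\end{lemma}

\Proof The graphs $G$ and $G'$ have the same set of edges. Their perimeter maps are block triangular with the same diagonal blocks, namely the perimeter map of $\G$ and the map from small edges to $Q$-perimeters. So it suffices to compare the orientations of $\R^E$.

Let the circle have $m$ edges. A Whitehead move on an edge of the circle joining a vertex with a leg to a vertex without one interchanges these two vertices. Move every leg forward past all the vertices that separate it from the next leg. This takes $m-L$ moves. The resulting graph is isomorphic to $G'$ by a map that shifts the $m$ edges of the circle cyclically by one step and fixes the other edges. By (F3) the total sign is $(-1)^{m-L}(-1)^{m-1}$. \QED

\subsection{The limit cycle}

Write $\omega^d=\prod_{q\in Q}\omega_q^{d_q}$ and $|d|=\sum d_q$. Let $U_G(\e)$ be the polytope of non-negative lengths of the small edges with $Q$-perimeters $\e$. For generic $\e\in\R^Q_{>0}$ define a chain in $K(0)$ by
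\begin{equation}\label{Cde}
C_d(\e)=\sum_{G:\ \dim U=2|d|}\frac1{|\Aut G|}\Big(\int_{U_G(\e)}\omega^d\Big)\,[\G].
\end{equation}
Each term is independent of the orientation chosen for $\G$.

Let $\beta$ be a smooth form on the closed cone of $G$. Write the small lengths as $t\,s$ with $s\in U_G(\e)$, and split \eqref{seq} linearly. As $t\to0$, the cell $G({\bf p},t\e)$ converges in these coordinates to $U_G(\e)\times\G({\bf p})$. The form $\omega^d$ depends only on $s$, while $\beta$ converges uniformly to its restriction to $\G({\bf p})$. Hence
\begin{equation}\label{celllim}
\lim_{t\to0}\int_{G({\bf p},t\e)}\omega^d\wedge\beta=\int_{U_G(\e)}\omega^d\int_{\G({\bf p})}\beta ,
\end{equation}
where the right side is zero unless $\dim U=2|d|$. Summing over $G$, we see that $\int_{K(t\e)}\omega^d\wedge\beta$ tends to $\int_{C_d(\e)}\beta$ for every piecewise smooth $\beta$. Taking $\beta$ exact shows that $C_d(\e)$ is a cycle.

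\begin{proposition}\label{limit}
The cycle $C_d(\e)$ does not depend on $\e$ and equals
\begin{equation}\label{Cd}
C_d=\sum_\G\frac{[\G]}{|\Aut\G|}\prod_{c\ \rm labelled}\langle d_c\,|\,a_c\rangle_{\g_c}.
\end{equation}
The sum runs over the odd graphs in $K(0)$ whose unlabelled clusters are simple and trivalent, and $d_c$ is the restriction of $d$ to the labels of $c$.
\end{proposition}

\noindent{\it Proof of Propositions \ref{poly} and \ref{limit}.}
The coefficient of $[\G]/|\Aut\G|$ in \eqref{Cde} is the sum of $\int_{U_G(\e)}\omega^d$ over all choices of rooted patches. Suppose $\G$ has a vertex of even valence. Moving the root of the corresponding circle by one leg is a bijection of these choices. It preserves $U_G(\e)$ and $\omega^d$, and it reverses the orientation by Lemma \ref{rotation}. So the sum is zero.

Next let $J$ be a segment in $\R^Q_{>0}$, in general position, with ends $\e^0$ and $\e^1$. Apply Stokes' formula to $\omega^d\wedge\beta$ on the chain $\bigcup_{\e\in J}K(t\e)$ and let $t\to0$. The argument that gave \eqref{celllim} yields
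$$\int_{C_d(\e^1)-C_d(\e^0)}\beta=\pm\sum_{G:\ \dim U=2|d|-1}\frac1{|\Aut G|}\int_{U_G(J)}\omega^d\int_{\G({\bf p})}\dd\beta ,$$
where $U_G(J)=\bigcup_{\e\in J}U_G(\e)$. By \eqref{euler}, $\dim U$ has the parity of the number of even vertices of $\G$. So each $\G$ on the right has an even vertex, and the same cancellation shows that the sum is zero. As $\beta$ is arbitrary, the chain $C_d=C_d(\e)$ is independent of $\e$.

Now fix an odd $\G$, and let $N_d$ be the coefficient of $[\G]/|\Aut\G|$ in $C_d$. Since $\Omega_Q=\sum\e_q^2\omega_q$,
$$\sum_dN_d\prod_q\frac{\e_q^{2d_q}}{2^{d_q}d_q!}=\sum_{\text{rooted patches}}\ \int_{U_G(\e)}e^{\Omega_Q/2}.$$
Integrate against $\prod e^{-z_q\e_q}\dd\e_q$ and use Lemma \ref{volume}. An inner edge contributes $1/(z_e+z_e')$. A boundary edge contributes $1/z_e$, and a factor $1/2$ from $2^{-E_\partial}$. We obtain
$$\sum_dN_d\prod_q\frac{(2d_q-1)!!}{z_q^{2d_q+1}}=\prod_{c\ \rm labelled}I_{\g_c}(a_c;z).$$

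Every type $(\g;a)$ with $h\ge1$, with any label set, occurs as the only labelled cluster of some $\G$: close each leg by a loop and choose generic ${\bf p}$ in the image of the resulting cell. This proves the expansion in Proposition \ref{poly}. Its coefficients are rational because $I_\g$ is defined over $\Q$. Condition \eqref{dimc} follows from \eqref{euler}, since $I_\g$ is homogeneous of degree $-E$. Comparing coefficients for general $\G$ gives \eqref{Cd}. \QED

\section{The operator $\D$}\label{secD}

\subsection{Definition and Gaussian integrals}

Define a linear map by $\D1=1$ and
\begin{equation}\label{Ddef}
\D\prod_{q\in Q}\tau_{d_q}=\sum_{Q=Q_1\sqcup\dots\sqcup Q_r}\ \prod_{i=1}^r\Big(\sum_{\g,h\ge0}\frac1{h!}\sum_{a}\langle d_{Q_i}\,|\,a\rangle_\g\,w_{a_1}\cdots w_{a_h}\Big),
\end{equation}
where the outer sum runs over unordered partitions into non-empty sets. By \eqref{dimc} all sums are finite.

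Give $\tau_d$ and $w_d$ the \emph{weight} $2d+1$. By \eqref{euler}, $\sum(2d_q+1)=E\ge L=\sum(2a_i+1)$ for every contributing patch. Equality holds only for a single polygon with a leg at each vertex, and for this patch \eqref{patchsum} equals $2^{-d}z^{-2d-1}$. Hence
\begin{equation}\label{triang}
\D\prod_q\tau_{d_q}=\prod_q\frac{w_{d_q}}{2^{d_q}(2d_q-1)!!}+(\text{terms of lower weight}),
\end{equation}
and $\D$ is invertible.

Let $\langle\,\cdot\,\rangle_v$ be the formal Gaussian average in one variable $y$ with variance $v$. Define
$$(AF)(z)=\Big\langle e^{y^3/6}F\big(z-\tfrac y2\big)\Big\rangle_{1/z},\qquad
(A'F)(z)=\Big\langle e^{2y^3/3}\big(1+\tfrac yz\big)^{-1/2}F(z+y)\Big\rangle_{-1/(4z)} .$$
Both are series of homogeneous differential operators of degrees $0,-3,-6,\dots$, with leading term $1$. Put $\Delta=\prod_{i<j}(z_i-z_j)/(z_i+z_j)$.

\begin{proposition}\label{eigen}
The operator \eqref{Ddef} satisfies \eqref{Dmatrix}. Moreover, for every $N$,
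\begin{equation}\label{eigenf}
\D\,e^{\sum\tau(z_i)}=\Delta^{-1}A^{\otimes N}\big(\Delta\,e^{\sum w(z_i)}\big),\qquad
\D^{-1}e^{\sum w(z_i)}=\Delta^{-1}A'^{\otimes N}\big(\Delta\,e^{\sum\tau(z_i)}\big).
\end{equation}
\end{proposition}

Each of these identities determines the operator, because the sums $\sum_iz_i^{-2d-1}$ become algebraically independent as $N$ grows. The first formula in \eqref{eigenf} is, after rescaling, the one in \cite[Lemma 3]{DFIZ}.

\medskip\Proof By \eqref{Ddef} and Proposition \ref{poly}, the left side of \eqref{Dmatrix} is the generating function of disjoint unions of patches, each face being summed over the eigenvalues of $Z$. On the right side,
$$\tr w(Z-Y/2)=\sum_a2^{a+1}w_a\tr(2Z-Y)^{-2a-1}.$$
Expanding a term in $Y$ lists the rooted boundary circles with $2a+1$ legs. There is a factor $1/(2z_e)$ for each boundary edge and a factor $Y$ for each vertex without a leg. Wick's rule gives $2/(z_e+z'_e)$ for an inner edge and $1/2$ for an inner vertex.

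Suppose there are $E'$ inner edges, $V'$ inner vertices and $V''$ boundary vertices without legs. Then $2E'=3V'+V''$, so the remaining power of $2$ is
$$E'-V'+\tfrac12(L+h)=\tfrac12(V'+V''+L+h).$$
This agrees with \eqref{patchsum} and proves \eqref{Dmatrix}.

Substitute $H=Z-Y/2$. The exponent $\frac16\tr Y^3-\frac12\tr ZY^2$ becomes $\tr(2ZH^2-\frac43H^3-\frac23Z^3)$. For $H>0$ this is a strictly concave function of $H^2$, with its maximum at $H=Z$. So each coefficient of the right side of \eqref{Dmatrix} is the Laplace expansion, for large $Z$, of an integral over a unitarily invariant set of positive matrices.

We apply the Harish-Chandra--Itzykson--Zuber formula \cite{IZ} to $e^{2\tr ZH^2}$. The Gaussian normalization is proportional to $\prod z_i^{1/2}\prod_{i<j}(z_i+z_j)$, so the average is a constant multiple of
$$\Delta(z)^{-1}\int\Delta(\zeta)\,e^{\sum w(\zeta_i)}\prod_iz_i^{1/2}e^{2z_i\zeta_i^2-\frac43\zeta_i^3-\frac23z_i^3}\,\dd\zeta_i ,$$
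expanded at $\zeta=z$. With $\zeta_i=z_i-y_i/2$ this is the first formula in \eqref{eigenf}; the constant is fixed by the leading term.

The second formula follows once we show $A'A=1$. Up to constants, as formal expansions at $\zeta=z$,
$$AF(z)=z^{1/2}e^{-\frac23z^3}\!\int e^{2z\zeta^2-\frac43\zeta^3}F(\zeta)\,\dd\zeta,\qquad
A'F(\zeta)=\zeta\, e^{\frac43\zeta^3}\!\int e^{-2z\zeta^2+\frac23z^3}z^{-1/2}F(z)\,\dd z .$$
Put ${\sf a}=z^2+\frac12\partial_z-\frac1{4z}$ and ${\sf b}=\zeta-\frac14\partial_\zeta\circ\zeta^{-1}$. Differentiating under the integral and integrating by parts gives
$$A\zeta^2={\sf a}A,\qquad A'{\sf a}=\zeta^2A',\qquad A{\sf b}=zA,\qquad A'z={\sf b}A'.$$
Thus $A'A$ commutes with $\zeta^2$, so it is multiplication by a series. It also commutes with ${\sf b}$, so this series is constant, and the constant is $1$. \QED

\subsection{Examples}\label{secex}

Expanding \eqref{Dmatrix} gives the following values, modulo constants:
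\begin{gather*}
12\,\D\tau_2=w_2+\tfrac12w_0^2,\qquad \D\tau_0^2=w_0^2,\\
120\,\D\tau_3=w_3+3w_0w_1+2w_0,\qquad \D(\tau_0\tau_1)=\tfrac12w_0w_1+\tfrac{13}{24}w_0,\\
1680\,\D\tau_4=w_4+5w_0w_2+\tfrac92w_1^2+\tfrac43w_0^3+17w_1,\\
\D(\tau_0\tau_2)=\tfrac1{12}w_0w_2+\tfrac1{24}w_0^3+\tfrac14w_1,\qquad \D\tau_1^2=\tfrac14w_1^2+\tfrac{19}{24}w_1 .
\end{gather*}

\section{Hodge and Prym classes in the combinatorial model}\label{secmain}

\subsection{Tautological classes as cycles}

Call a diagram \emph{reduced} if all $P_v$ are non-empty. For such a diagram, Section \ref{seccontr} gives a cycle $C_d$ in $K(0)$. We want to carry it to $\Mc$. Forgetting a point does not in general induce a map between combinatorial models, so we first localize the problem.

We need the additivity of the degree. Take a connected bipartite graph of junctions $j$ and patches $B$, with one edge for each face $q$ of a patch, and suppose each patch satisfies \eqref{dimc}. The cluster formed by all boundary circles has genus defect $\g$ given by $\g-1=\sum(\g_j-1)+\sum(\g_B-1)+|Q|$. Its degree is therefore
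\begin{equation}\label{add}
\sum_j(3\g_j-3)+\sum_q(d_q-1)+3|Q|=\sum_j\deg(\g_j;d_j).
\end{equation}
In particular this cluster is special.

\begin{proposition}\label{glue}
For a reduced diagram $\Theta$, the class $\JS_*[\Theta]$ is represented by the cycle obtained from \eqref{Cd} by merging the clusters through the junctions of $\Theta$ and erasing the labels.
\end{proposition}

\Proof Fix a generic $\e$. A \emph{tail} of a trivalent graph $G$ is a connected subgraph, attached by one edge, which together with the faces it encloses is a disc, all of these faces being labelled by leaves. A tail with $m$ faces has $3m-2$ edges. The factors of $\omega^d$ belonging to these faces involve only these edges and have total degree at least $4m$. Hence $\omega^d=0$ on every cell with a tail.

In $\bigcup_{0\le t\le t_0}K(t\e)$, let $K'$ be the union of the closed trivalent cells without a tail, and $K''$ the union of the others. Let $K'_t$ and $K''_t$ be their slices. By \eqref{Cde} the cycle $C_d$ lies in $K'_0$.

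No graph in $K'_0$ has a univalent simple cluster labelled only by leaves, since such a cluster comes from a tail. So, over $K'_0$, the JS differential is holomorphic at every special point that disappears when the leaves are forgotten. The components containing points of $P$ remain stable. Indeed, a rational component with one double pole has at least two simple poles, and a rational component with two double poles keeps a node because $(g,n)\ne(0,2)$. By uniqueness, the same differential is the JS differential of the curve produced by $\xi_\Theta$. Therefore, over $K_0'$,
$$\JS\circ\xi_\Theta=\phi\circ\JS,$$
where $\phi:K'_0\to\Mc$ merges clusters, erases labels and erases the resulting simple bivalent vertices. The map $\phi$ is continuous because $\JS$ is a closed surjection. By \eqref{add}, it sends each cell of $C_d$ to a cell of an odd graph, preserving edge lengths and orientation. So $\phi_*C_d$ is the cycle in the statement.

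Let $x\in H^*(\Mc,\R)$. We use \v Cech cohomology, which is continuous under decreasing intersections of compact sets. After decreasing $t_0$ we may assume two things. First, $\phi^*x$ extends to a class on $K'$, represented by a closed form $\beta$. Second, the pull-backs of $[\beta]$ and of $\xi_\Theta^*\JS^*x$ agree on $\JS^{-1}(K')\subset{\bf M}\times[0,t_0]$, since they agree at $t=0$.

For $t>0$ the form $\omega^d$ defines a class in $H^*(K(t\e),K''_t)$ whose pull-back to ${\bf M}$ lifts $\prod\psi_q^{d_q}$. By excision for compact pairs, the product of this relative class with a class on ${\bf M}$ depends only on the restriction of the latter to $\JS^{-1}(K'_t)$. Hence
$$\int_{\bf M}\prod_q\psi_q^{d_q}\cdot\xi_\Theta^*\JS^*x=\int_{K'_t}\omega^d\wedge\beta\qquad(0<t\le t_0).$$
By \eqref{celllim} the right side tends to $\int_{C_d}\beta=\langle x,\phi_*C_d\rangle$ as $t\to0$. \QED

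\begin{theorem}\label{master}
For a potential $T$, let $S$ be $\log\D e^T$ with the terms independent of $w$ removed. Then $S$ is a potential, $W(S)$ is a cycle, and
\begin{equation}\label{mastereq}
\Taut(T)=W(S).
\end{equation}
The map $T\mapsto S$ is a bijection. Its inverse is $S\mapsto\log\D^{-1}e^S$, with the terms independent of $\tau$ removed.
\end{theorem}

\Proof Suppose a component $v$ of $\Theta$ has no marked points. All components are stable after the leaves are forgotten, so $\JS\circ\xi_\Theta$ does not depend on the factor $\Mb_{g_v,Q_v}$. This factor contributes the number $\langle d_{Q_v}|\,\emptyset\rangle_{g_v}$, which is the coefficient of closed patches, and $v$ merges with the adjacent junctions into one stable junction. After all such mergers the diagram is reduced and Proposition \ref{glue} applies.

Consequently $\JS_*\Taut(T)$ is a sum, weighted by inverse orders of automorphism groups, over the following data:
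\begin{itemize}
\item an odd graph $\G$;
\item for each special cluster of $\G$, a connected bipartite graph of junctions and patch types, closed ones included, whose boundary circles are matched with the vertices of the cluster and whose total genus is its defect.
\end{itemize}
A junction has weight $T_{\g_j}(d_j)$ and a patch type has weight $\langle d\,|\,a\rangle_\g$. These data determine $\Theta$. The stability condition on $\Theta$ excludes only zero terms: if removing $m$ leaves destabilizes a component, then $\sum d_q\ge2m$ exceeds the dimension of its moduli space.

On the other hand, $e^T$ enumerates collections of junctions, and \eqref{Ddef} distributes their edges among patches in all ways. So $\log\D e^T$ enumerates the connected bipartite graphs above, with the same weights. By \eqref{add}, the power of $u$ is the degree of the resulting cluster. Thus $S$ is a potential, and the total weight of a cluster $c$ is $S_{\g_c}(a_c)$. This proves \eqref{mastereq} and shows that $W(S)$ is a cycle.

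Let $T_k$ and $S_k$ be the coefficients of $u^k$. Modulo constants, $S_k$ equals $\D T_k$ plus an expression in $T_1,\dots,T_{k-1}$. By \eqref{triang}, the map $T_k\mapsto\D T_k$ is triangular with non-zero diagonal on the finite-dimensional space spanned by the types of degree $k$. So $T\mapsto S$ is bijective. Finally, $\D e^T=e^{S+c(u)}$ is equivalent to $\D^{-1}e^S=e^{T-c(u)}$. \QED

\begin{corollary}\label{corAC}
The conjecture \eqref{ACconj} holds. Explicitly,
$$\sum_{m_*}W_{m_*}\prod_{a\ge2}s_a^{m_a}=\Taut(T),\qquad T=\log\D^{-1}\exp\Big(\sum_{a\ge2}s_au^{a-1}w_a\Big),$$
with the terms independent of $\tau$ removed.
\end{corollary}

\Proof The left side is $W(\sum s_au^{a-1}w_a)$, so the formula is Theorem \ref{master}. Diagrams with an edge that is not a leaf give boundary terms of the required form, by Section \ref{secpot}. The remaining diagrams give a polynomial in the $\kappa$-classes. By \eqref{triang}, the leaf coefficient is $T_0(a)=2^a(2a-1)!!\,s_a+O(s^2)$. Hence the coefficient of $\prod s_a^{m_a}$ involves at most $\sum m_a$ leaves, and its only term with $\sum m_a$ factors $\kappa$ is the leading term of \eqref{ACconj}. \QED

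For example, Section \ref{secex} gives, modulo constants,
$$\D^{-1}w_2=12\tau_2-\tfrac12\tau_0^2,\qquad \D^{-1}w_3=120\tau_3-6\tau_0\tau_1+\tfrac54\tau_0 .$$
The first identity says $W_5=12\kappa_1-\delta$. The second says
$$W_7=120\,\kappa_2-6\,\iota_*(\psi+\psi')+\tfrac54\,\mathcal E .$$
Here $\iota_*$ is the sum of the push-forwards from the boundary divisors, each divided by the order of the automorphism group of its graph. The classes $\psi,\psi'$ are those at the node, and $\mathcal E$ is the push-forward of $[\Mb_{g-1,n+1}]$ under attaching a fixed elliptic curve.

\subsection{Poincar\'e dual of $\psi_i$}\label{secpsi}

Let $\G$ be any oriented cell of $\Mc$, and let $e\ne e'$ be edges bordering the face $i$. Suppose they provide $\nu$ and $\nu'$ of its sides, so $\nu,\nu'\in\{1,2\}$, and that the face has $m$ other sides. Put
$$\sigma=\sum\operatorname{sgn}(s_0,s,s').$$
The sum runs over the sides $s$ given by $e$, the sides $s'$ given by $e'$, and the other sides $s_0$. The sign is $+1$ if $(s_0,s,s')$ is in cyclic order and $-1$ otherwise. Orient the face $\G/\{e,e'\}$ of the polytope so that $\dd\ell_e\wedge\dd\ell_{e'}$ followed by this orientation is the orientation of $\G$. Define
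\begin{equation}\label{Psi}
\Psi_i[\G]=\sum_{\{e,e'\}}\frac{\sigma\,(2m+\nu+\nu')}{2m(m+\nu)(m+\nu')(m+\nu+\nu')}\,\big[\G/\{e,e'\}\big],
\end{equation}
summing over the pairs for which this face of the polytope is non-empty. For such pairs $m\ge1$.

The idea of giving all sides of a polygon equal length comes from the local cocycles for circle bundles of Igusa \cite{I1} and Mn\"ev and Sharygin \cite{MS}; see also \cite{GoP}. The next theorem is its cellular form on the compactification.

\begin{theorem}\label{thmpsi}
If $C$ is a cellular cycle, then $\Psi_iC$ is a cycle representing $\psi_i\cap[C]$. In particular, $\Psi_i$ applied to the fundamental cycle is dual to $\psi_i$.
\end{theorem}

\Proof In the definition of $\omega_i$, replace each side length $\ell$ by $x=\min(\ell/t,1)$, with $t>0$. This only reparametrizes the polygons, so by (F2) the resulting form $\omega^t$ still represents $\psi_i$. In homogeneous coordinates,
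$$\omega^t=\Big(\sum_s x_s\Big)^{-3}\sum_{s_0,s,s'}\tfrac12\operatorname{sgn}(s_0,s,s')\,x_{s_0}\,\dd x_s\wedge\dd x_{s'},$$
the sum being over ordered triples of distinct sides.

For small $t$ the form $\omega^t$ is $O(t^{-2})$, and it vanishes unless at least two edges are shorter than $t$. The cells are simple polytopes, so the region where three edges are shorter than $t$ has volume $O(t^3)$. Where exactly $e$ and $e'$ are shorter than $t$, the terms with $s_0$ on $e$ or $e'$ cancel in pairs, and
$$\omega^t=\frac{\sigma\,\dd x_e\wedge\dd x_{e'}}{(m+\nu x_e+\nu'x_{e'})^3}.$$
The integral of this form over $[0,1]^2$ is the coefficient in \eqref{Psi}. Hence $\int_C\omega^t\wedge\beta\to\int_{\Psi_iC}\beta$ as $t\to0$, for every form $\beta$. Exact forms $\beta$ show that $\Psi_iC$ is a cycle, and closed forms identify its class. \QED

For $g=n=1$ the theta graph has three pairs of edges, each with $\sigma=4$ and $m=\nu=\nu'=2$. It has six automorphisms, so $\int\psi_1=\frac16\cdot3\cdot\frac1{12}=\frac1{24}$.

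\medskip
An odd graph determines a reduced diagram. Its components are the connected components of the ribbon graph, its junctions are the special clusters, and a vertex of valence $2a+1$ in a special cluster gives an edge of weight $a$. The stability condition holds because a tree has at least two univalent vertices. Let $W_\Theta$ be the sum of $[\G]/|\Aut\G|$ over the odd graphs with diagram $\Theta$.

\begin{theorem}\label{thmring}
Every $W_\Theta$ is a cycle. The image of the tautological ring of $\Mb_{g,n}$ in $H_*(\Mc,\Q)$ is spanned by the classes of the cycles $\Psi_1^{k_1}\cdots\Psi_n^{k_n}W_\Theta$.
\end{theorem}

\Proof Let $\Theta$ be reduced. In the cycle of Proposition \ref{glue}, the coefficient of $[\G]/|\Aut\G|$ depends only on the diagram of $\G$. The argument for \eqref{triang} shows that this cycle is
$$|\Aut\Theta|\prod_q\frac1{2^{d_q}(2d_q-1)!!}\;W_\Theta+\sum_{\Theta'}c_{\Theta'}W_{\Theta'},$$
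where the diagrams $\Theta'$ have smaller total weight $\sum(2d_q+1)$. By induction on the weight, the $W_\Theta$ are cycles and span the same space as the classes $\JS_*[\Theta]$. Non-reduced diagrams add nothing, by the first step in the proof of Theorem \ref{master}. The statement now follows from Section \ref{secpot}, the projection formula and Theorem \ref{thmpsi}. \QED

\subsection{Expressing Hodge and Prym classes via cycles}

Mumford's Grothendieck--Riemann--Roch computation \cite{Mum}, in the form given in \cite{Ch} for twisted powers of the dualizing sheaf, states that on $\Mb_{g,n}$, for $k\ge1$,
\begin{equation}\label{GRR}
\ch_k\Lambda_H=b_k\Big(\kappa_k-\sum_i\psi_i^k+\iota_*\sum_{j=0}^{k-1}(-1)^j\psi^j\psi'^{\,k-1-j}\Big),\qquad
\ch_k\Lambda_P=\ch_k\Lambda_H+\frac{\kappa_k}{k!}.
\end{equation}
Note that $b_k=0$ for even $k$.

\begin{theorem}\label{thmch}
The relations \eqref{chH} and \eqref{chP} hold for all $k\ge1$.
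\end{theorem}

\Proof Apply Theorem \ref{master} to $T=s\,u^kR$, where $R=\tau_{k+1}$ or, for odd $k$, $R=R_k$. Take the terms linear in $s$. On the combinatorial side we get $W_k[\D R]$. On the tautological side only diagrams with one junction remain. They give $\kappa_k$ for $R=\tau_{k+1}$, and $\kappa_k$ plus the boundary term of \eqref{GRR} for $R=R_k$. Substitution in \eqref{GRR} finishes the proof. \QED

Together with Section \ref{secex} this gives \eqref{BKrel} and \eqref{ex2}--\eqref{ex3P}. As a check, take $g=2$ and $n=1$. By \eqref{Kconst}, the integrals of $\psi_1$ over $W_9$, $W_{1,5}$, $W_{3,3}$, $W_{1,1,1}$, $W_3^{(1)}$ are $0,\frac14,\frac1{24},\frac16,\frac1{12}$. So the right side of \eqref{ex3} pairs with $\psi_1$ to $-49/829440$. This agrees with the known values $\int\psi_1\ch_3\Lambda_H=-1/17280$ and $\int\psi_1^4=1/1152$.

Finally we treat all multiplicative classes at once. For parameters $x_k,y_k$ set
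$$\rho(z)=\sum_{k\ge1}(x_k+y_k)b_kz^k,\qquad \varkappa(z)=\rho(z)+\sum_{k\ge1}\frac{y_k}{k!}z^k .$$
Define coefficients $t_d$ and $c_{dd'}$ by
$$\sum_d t_dz^d=z\big(1-e^{-\varkappa(z)}\big),\qquad \sum_{d,d'}c_{dd'}z^dz'^{\,d'}=\frac{1-e^{-\rho(z)-\rho(z')}}{z+z'} .$$
The last quotient is a power series because $\rho$ is odd.

\begin{theorem}\label{thmtotal}
Let $S$ be the potential corresponding to
$$T=\sum_{d\ge2}t_d\,u^{d-1}\tau_d+\frac12\sum_{d,d'\ge0}c_{dd'}\,u^{d+d'+1}\tau_d\tau_{d'}$$
under Theorem \ref{master}. Then
$$\exp\sum_{k\ge1}\big(x_k\ch_k\Lambda_H+y_k\ch_k\Lambda_P\big)=e^{-\rho(\Psi_1)}\cdots e^{-\rho(\Psi_n)}\,W(S).$$
For $x_k=(-1)^{k-1}(k-1)!$ and $y_k=0$ the left side is $1+\lambda_1+\dots+\lambda_g$. Interchanging $x$ and $y$ gives the total Chern class of $\Lambda_P$.
\end{theorem}

\Proof We exponentiate \eqref{GRR} in the standard way, as in \cite[Cor.~4]{JPPZ}, using that the normal class of a node is $-\psi-\psi'$. The result is $\prod_ie^{-\rho(\psi_i)}$ times a sum over stable graphs, weighted by $1/|\Aut|$. Each edge carries $\sum c_{dd'}\psi^d\psi'^{\,d'}$. Each vertex carries
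$$\exp\sum_k\varkappa_k\kappa_k=\sum_{m\ge0}\frac1{m!}\,\pi_{m*}\prod_{q=1}^m\sum_dt_d\psi_q^d ,$$
where $\varkappa_k$ are the coefficients of $\varkappa$ and $\pi_m$ forgets $m$ points. This sum over graphs is $\Taut(T)$. Theorems \ref{master} and \ref{thmpsi} complete the proof. \QED

\subsection{Open problems}

\begin{enumerate}
\item Our relations hold in the homology of $\Mc$ and give no information on the kernel of $\JS_*$. The classes $\Taut(T)$ lift the cycles $W(S)$ to $\Mb_{g,n}$. Can these lifts be realized by natural cycles in a cell decomposition of the Deligne--Mumford space itself?
\item The relations \eqref{BKrel} come from explicit sections given by tau functions \cite{BK}. Is there an analytic construction of this kind behind \eqref{chH} and \eqref{chP} for $k>1$?
\end{enumerate}

\end{document}
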